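\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
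\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Aspherical simple modules at arbitrary parameters]{Aspherical Simple Modules of Cyclotomic Rational Cherednik Algebras at Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every parameter $\cc$ of the rational Cherednik algebra of $G(\ell,1,n)$, we determine which simple modules in category $\cO_\cc$ are killed by the averaging idempotent. The answer is a finite combinatorial test on multipartitions. We also prove that the kernel of $K_0(\cO_\cc)\to K_0(\cO_\cc^{sph})$ is the sum of the kernels at Weil generic points of the aspherical hyperplanes through $\cc$. The proofs use Dunkl--Opdam characters, Pl\"ucker relations and two level-rank dual categorical Kac--Moody actions.
\end{abstract}

\maketitle
\tableofcontents

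\section{Introduction}
Let $H_\cc$ be the rational Cherednik algebra \cite{EG} of the group $W=G(\ell,1,n)$, and let $e\in\CC W$ be the averaging idempotent. The simple objects $L(\lambda)$ of its category $\cO_\cc$ are labeled by the set $\cP_\ell(n)$ of $\ell$-partitions of $n$. The functor $M\mapsto eM$ maps $\cO_\cc$ to the category $\cO_\cc^{sph}$ of the spherical subalgebra $eH_\cc e$, and the simple objects of $\cO_\cc^{sph}$ are the nonzero modules $eL(\lambda)$. The parameter is {\it aspherical} if $eL(\lambda)=0$ for some $\lambda$. This article determines all such $\lambda$, with no assumption on $\cc$.

For $\ell=1$ the answer is due to Bezrukavnikov and Etingof \cite{BE}. For general $\ell$, Dunkl and Griffeth \cite{DG} showed that the aspherical parameters form an explicit finite union of hyperplanes. Losev \cite{L2} found parameters at which $e$ kills every simple module with proper support. Zhao \cite{Zh} considered Weil generic points of the aspherical hyperplanes on which $c_0$ is not constant, and described the simple modules killed by $e$ by the dimension of their supports. That hypothesis excludes all rational values of $c_0$ and all intersections of aspherical hyperplanes.

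The algebra $eH_\cc e$ is also a quantized Coulomb branch, for the Jordan quiver (see \cite{We}). From this side, the work of Hatano \cite{Hat} and of Krylov and Shlykov \cite{KS} on the Hikita conjecture yields the number of simple objects in $\cO_\cc^{sph}$ and the list of their lowest weights; see also \cite{DKK} and Section \ref{lowest}. It does not say from which $L(\lambda)$ they come. For Dynkin quivers, the simple modules in category $\cO$ were classified in \cite{KTWWY}, and Gibson \cite{Gi} described their crystal by Demazure operators. Type $A$ quivers are closely related to irrational $c_0$, whereas rational $c_0$ leads to cyclic quivers.

In terms of the parameters $(c_0,d_0,\dots,d_{\ell-1})$ of \cite{DG,Zh}, put
$$\kappa=-c_0,\qquad a_j=(j-d_j)/\ell\quad(0\le j<\ell).$$
Thus $a_j=\kappa s_j$ in the notation of \cite{Zh}. For a box $b$ in the component $j=j(b)$ of a multipartition, put $\ct(b)=\col(b)-\row(b)$ and $u(b)=a_j+\kappa\ct(b)$. Divide $\{0,\dots,\ell-1\}$ into {\it classes} by the relation $a_i-a_j\in\ZZ+\kappa\ZZ$. We define two tests on the part $\lambda_J=(\lambda^{(j)})_{j\in J}$ of $\lambda$ in a class $J$. For this, subtract a common constant from the $a_j$, $j\in J$, so that they lie in $\ZZ+\kappa\ZZ$. Brackets are matched in the usual way, so the unmatched brackets of a word read $)\cdots)\,(\cdots($.

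\medskip
\noindent\textbf{Peeling}, for $\kappa\in\QQ\cap[0,1]$ with denominator $q$. Let $u$ run down through $\frac1q\ZZ$, from $n+\max_Ja_j$ to $\min_Ja_j$. At step $u$, consider only the components in $J(u)=\{j\in J:a_j\le u\}$, and apply the following operation $\pi_u$.
\begin{itemize}
\item If $0<\kappa<1$, list the addable and removable boxes with $u(b)\in u+\ZZ$ in increasing order of $u(b)-j(b)/\ell$. Write ``('' for a removable box and ``)'' for an addable box. Remove all unmatched removable boxes.
\item If $\kappa=1$, list the numbers $a_j-j/\ell+\lambda^{(j)}_k-k$, for $j\in J(u)$ and $k\geq1$, as $\gamma_1>\gamma_2>\cdots$. If $\gamma_k-\gamma_{k+1}>1$ for some $k$, take the least such $k$ and subtract $1$ from each of $\gamma_1,\dots,\gamma_k$.
\item If $\kappa=0$, delete the first row of the component for which $a_j-j/\ell$ is largest.
\end{itemize}
After this operation, reject if a component with $a_j=u$ is nonempty. Accept if no step rejects.

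\medskip
\noindent\textbf{Sorting}, for all other $\kappa\in\CC$. List the triples $(\alpha,\beta,j)\in\ZZ^2\times J$ with $a_j=\kappa\alpha+(1-\kappa)\beta$ in increasing order of $\beta-j/\ell$, as $(\alpha_i,\beta_i,j_i)$. If $\kappa\notin\QQ$ then $1\le i\le|J|$. If $\kappa\in\QQ$ then $i\in\ZZ$, and the list repeats up to a translation after $|J|$ terms. Put
$$A_i=\{\alpha_i-\beta_i+\lambda^{(j_i)}_k-k:\ k\geq1\}.$$
To form the {\it $i$-word}, read the integers in increasing order, and write ``('' for each element of $A_i\setminus A_{i+1}$ and ``)'' for each element of $A_{i+1}\setminus A_i$.
\begin{itemize}
\item[(S1)] While $\alpha_i>\alpha_{i+1}$ for some $i$, choose such an $i$. Reject if the $i$-word has an unmatched ``)''. Otherwise move the $\alpha_i-\alpha_{i+1}$ leftmost unmatched elements from $A_i$ to $A_{i+1}$, and interchange $\alpha_i$ and $\alpha_{i+1}$. Do this simultaneously at all indices congruent to $i$ modulo $|J|$.
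\item[(S2)] Once $(\alpha_i)$ is weakly increasing, accept if and only if, for every $i$, the $i$-word has at most $\beta_{i+1}-\beta_i$ unmatched ``(''.
\end{itemize}
We will see that this terminates and that the outcome does not depend on the choices.

\begin{theorem}\label{main}
Let $\ell$, $n$ and $\cc$ be arbitrary, and let $\lambda\in\cP_\ell(n)$. Then $eL(\lambda)\neq0$ if and only if $\lambda_J$ is accepted for every class $J$, by peeling if $\kappa\in\QQ\cap[0,1]$ and by sorting otherwise. The classes of the remaining simple modules form a basis of the kernel $K_\cc$ of $K_0(\cO_\cc)\twoheadrightarrow K_0(\cO_\cc^{sph})$.
\end{theorem}

This cannot be decided one hyperplane at a time. In Example \ref{three}, $eL(\lambda)$ vanishes at $\cc$ but not at a Weil generic point of any hyperplane through $\cc$. The kernel $K_\cc$, however, is determined by the hyperplanes. Identify all the groups $K_0(\cO_\cc)$ with $\ZZ\cP_\ell(n)$ by means of Verma modules, and write $K_\Pi$ for the kernel at a Weil generic point of an aspherical hyperplane $\Pi$.

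\begin{theorem}\label{sum}
For every $\cc$ we have $K_\cc=\sum_\Pi K_\Pi$, where $\Pi$ runs over the aspherical hyperplanes that contain $\cc$.
\end{theorem}

Theorem \ref{sum} is in the spirit of the conjectures on singular parameters at the end of \cite{BL}. Those conjectures concern general quantized quiver varieties, which we do not treat.

Our method is to recognize the labels with $eL(\lambda)\ne0$ as the leading terms of a subspace of the Fock space. This subspace is computed from the characters of the modules $e\Delta(\lambda)$, so no decomposition numbers are needed. Several ingredients have earlier sources. The use of Dunkl--Opdam weights follows \cite{Gr,DG,We}. Peeling is modeled on the Demazure recursion of \cite{Gi}. The incidence relations behind Lemma \ref{plucker} are analogous to those found for Dynkin quivers in \cite{KLLPW}. The recursion in sorting was suggested by the modules in Kumar's refinement of the PRV conjecture \cite{Ku}. Level-rank duality is due to Frenkel \cite{Fr}, and its crystal form to Uglov \cite{Ug} and Gerber \cite{Ge}.

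Section \ref{prelim} collects known facts about $\cO_\cc$. Section \ref{chars} reduces Theorem \ref{main} to a computation of leading terms. We carry this out for peeling in Section \ref{peel} and for sorting in Section \ref{sort}. In Section \ref{K0} we specialize to the setting of \cite{Zh} and prove Theorem \ref{sum}.

\section{Cherednik algebras and categorical actions}\label{prelim}
This section fixes conventions and states the results that we quote.

\subsection{Cyclotomic rational Cherednik algebras}
We follow \cite[Section 1]{DG}. Let $\zeta=\exp(2\pi\sqrt{-1}/\ell)$. The group $W$ acts on $\fh=\CC^n$. It is generated by the transpositions $s_{ik}$ and the elements $\zeta_i$ that multiply the $i$-th basis vector by $\zeta$. Put $e_{ij}=\frac1\ell\sum_p\zeta^{-pj}\zeta_i^p$, where $p$ runs over $\ZZ/\ell$, and read the index of $d_j$ modulo $\ell$. Let $y_i$ be the standard basis of $\fh$ and $x_i$ the dual basis. Then $H_\cc$ is the quotient of $T(\fh\oplus\fh^*)\#W$ by the relations $[x_i,x_k]=[y_i,y_k]=0$ and
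\begin{align*}
[y_i,x_k]&=-\kappa\sum_p\zeta^{-p}\zeta_i^ps_{ik}\zeta_i^{-p}\qquad(i\neq k),\\
[y_i,x_i]&=1+\kappa\sum_{k\ne i}\sum_p\zeta_i^ps_{ik}\zeta_i^{-p}-\sum_{j=0}^{\ell-1}(d_j-d_{j-1})e_{ij}.
\end{align*}
It is graded by $\deg x_i=1$, $\deg y_i=-1$. We take $\fc=\CC^{\ell+1}$, with coordinates $(\kappa,a_0,\dots,a_{\ell-1})$, as the parameter space. A common shift of the $a_j$ does not change $H_\cc$.

The Verma module $\Delta(\lambda)$ is graded by polynomial degree, and so are its subquotients. Its simple quotient is $L(\lambda)$. The {\it Fock space} $\cF$ is the sum over all $n\geq 0$ of the complexified Grothendieck groups of $\cO_\cc$. We declare its basis $\ket\lambda=[\Delta(\lambda)]$ to be orthonormal. The vectors
$$P_\lambda=\sum_\mu[\Delta(\mu):L(\lambda)]\,\ket\mu$$
form the basis dual to the classes $[L(\lambda)]$.

For a nonempty subset $J\subseteq\{0,\dots,\ell-1\}$, let $\cP_J$ be the set of multipartitions supported on $J$, and let $\cF_J\subseteq\cF$ be its span. Renumbering $J$ in increasing order, we view $\cF_J$ as the Fock space for the groups $G(|J|,1,n)$ with parameter $(\kappa,(a_j)_{j\in J})$. This gives vectors $P^J_\lambda\in\cF_J$.

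\subsection{Dunkl--Opdam weights}
The Dunkl--Opdam elements
$$\xi_i=\frac1\ell\Big(y_ix_i-\kappa\sum_{k<i}\sum_p\zeta_i^ps_{ik}\zeta_i^{-p}-1-d_{-1}\Big)$$
commute with each other and with the $\zeta_k$. The algebra $\Gamma=\CC[\xi_1,\dots,\xi_n]^{\fS_n}$ commutes with $W$, so it acts on $eM$ for $M\in\cO_\cc$. A {\it weight} is a character of $\Gamma$, that is, a multiset $\chi$ of $n$ complex numbers. We write $|\chi|$ for the sum of its entries. Let $R$ be the ring of formal power series in variables $z_u$, $u\in\CC$; it is a domain. Put
$$\ch eM=\sum_\chi\dim(eM)_\chi\prod_{u\in\chi}z_u\in R,$$
where $(eM)_\chi$ is the generalized eigenspace. For a partition $\nu$ and $a\in\CC$, put
$$s_\nu(a)=\sum_T\prod_{b\in\nu}z_{a+\kappa\ct(b)+T(b)}.$$
Here $T$ runs over the semistandard tableaux of shape $\nu$ with entries in $\ZZ_{\geq0}$. These series are instances of Macdonald's ninth variation of Schur functions \cite{Mac}.

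\begin{prop}[{\cite[Theorem 5.1]{Gr}, \cite[Section 2.2]{DG}}]\label{spectrum}
\leavevmode
\begin{itemize}
\item[(a)] Every joint eigenvalue of the $\zeta_i$ and $\xi_i$ in degree $N$ of $\Delta(\lambda)$ has the form
$$\zeta_i\mapsto\zeta^{j(b_i)-m_i},\qquad \ell\xi_i\mapsto\ell u(b_i)-j(b_i)+m_i+d_{j(b_i)-m_i-1}-d_{-1},$$
where $b_1,\dots,b_n$ are the boxes of $\lambda$ in some order and the $m_i\in\ZZ_{\geq0}$ have sum $N$.
\item[(b)] We have $\ch e\Delta(\lambda)=\prod_js_{\lambda^{(j)}}(a_j)$. The term of a tuple of tableaux $T$ occurs in degree $\sum_b(j(b)+\ell T(b))$.
\end{itemize}
\end{prop}

Part (b) is proved in \cite{DG} for generic $\cc$, by constructing an eigenbasis. It follows for all $\cc$, because in each degree the characteristic polynomials of the elements of $\Gamma$ depend polynomially on $\cc$.

By (b), the lowest degree part of $e\Delta(\lambda)$ is a line, of weight
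$$\chi_\cc(\lambda)=\{a_{j(b)}+\kappa(\col(b)-1)+(1-\kappa)(\row(b)-1):\ b\in\lambda\}.$$
All other weights of $e\Delta(\lambda)$ arise by adding nonnegative integers to these entries.

\subsection{Highest weight order}
A {\it position} is a pair $(u,j)\in\CC\times\{0,\dots,\ell-1\}$, and the position of a box is $p(b)=(u(b),j(b))$. Write $(u,j)<(u',j')$ if $u'-u$ is an integer greater than $(j'-j)/\ell$. For multipartitions, write $\mu<\lambda$ if the formal sum
$$\sum_{b\in\lambda}[p(b)]-\sum_{b\in\mu}[p(b)]$$
is a nonempty sum of differences $[p']-[p]$ with $p<p'$. This is a strict partial order. On $\cP_J$ it agrees with the order defined for $G(|J|,1,n)$. The next lemma is the ordering theorem of \cite{DG}, in a form valid for all $\cc$.

\begin{lemma}\label{order}
If $\mu\neq\lambda$ and $[\Delta(\mu):L(\lambda)]\neq0$, then $\mu<\lambda$.
\end{lemma}
\begin{proof}
An eigenvalue from degree $0$ of $\Delta(\lambda)$ occurs in a positive degree of $\Delta(\mu)$. By Proposition \ref{spectrum}(a), the boxes $b_i$ of $\mu$ and $b_i'$ of $\lambda$ can be numbered so that
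$$j(b_i')\equiv j(b_i)-m_i\pmod\ell,\qquad \ell u(b_i')-j(b_i')=\ell u(b_i)-j(b_i)+m_i,$$
with $m_i\geq 0$ not all zero. So $p(b_i)\le p(b_i')$, strictly when $m_i>0$.
\end{proof}

\subsection{Categorical Kac--Moody action and crystals}
Let $\kappa\notin\ZZ$ and $\rho\in\CC/\ZZ$. A {\it $\rho$-box} is a box with $u(b)\in\rho$. Shan \cite{Sh} constructed exact functors $E_\rho$ and $F_\rho$. On $\cF$, they send $\ket\lambda$ to the sum of all multipartitions obtained by removing, respectively adding, a $\rho$-box.

List the addable and removable $\rho$-boxes of $\lambda$ by increasing position, writing ``('' for removable and ``)'' for addable boxes. Let $\varepsilon$ and $\varphi$ be the numbers of unmatched ``('' and ``)''. The crystal operator $\tilde e_\rho$ removes the leftmost unmatched removable box, and $\tilde f_\rho$ adds the rightmost unmatched addable box.

\begin{prop}\label{crystal}
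\leavevmode
\begin{itemize}
\item[(a)] We have $E_\rho^kL(\lambda)\ne0$ if and only if $k\le\varepsilon$. In that case $L(\tilde e_\rho^k\lambda)$ is a composition factor, and for $k=\varepsilon$ all composition factors are isomorphic to it. The same holds for $F_\rho$, $\tilde f_\rho$ and $\varphi$.
\item[(b)] If $\kappa\notin\QQ$, then $\dim\Supp L(\lambda)$ is the largest $k$ for which some $\tilde e_{\rho_1}\cdots\tilde e_{\rho_k}\lambda$ is defined.
\end{itemize}
\end{prop}

Part (a) combines \cite[Lemma 5.13, Proposition 5.20]{CR} with Losev's computation of the crystal \cite[Theorem 5.1]{L1}. Part (b) is in \cite[Section 5.5]{L1}; see also \cite[Section 4]{Zh}.

\section{Characters of spherical modules}\label{chars}
Here we show that $\ch$ detects the simple modules killed by $e$, and we reduce Theorem \ref{main} to linear algebra in $\cF$.

\subsection{Lowest weights}\label{lowest}
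The results of this subsection are essentially known. The deformation argument is that of \cite{KS}, and related arguments appear in \cite[Section 4]{L4} and \cite{DKK}.

For a $\ZZ$-graded algebra $A$, put $B(A)=A_0/\sum_{k>0}A_kA_{-k}$. We use the following fact from \cite[Theorem 1.0.5]{Hat} and \cite{KS}:
\begin{equation}\label{hatano}
\dim B\big(S(\fh\oplus\fh^*)^W\big)=|\cP_\ell(n)|.
\end{equation}
Let $\mathbf H$ be the Cherednik algebra over $\CC[\fc]$, and put $\mathbf B=B(e\mathbf He)$. Its fiber at $\cc$ is $B(eH_\cc e)$.

\begin{lemma}\label{Balg}
The algebra $\mathbf B$ is a quotient of $\CC[\fc]\otimes\Gamma$, and it is free of finite rank over $\CC[\fc]$. The irreducible components of $\Spec\mathbf B$ are the graphs of the maps $\cc\mapsto\chi_\cc(\lambda)$, for $\lambda\in\cP_\ell(n)$.
\end{lemma}
\begin{proof}
Filter $\mathbf H$ by degree in the $y_i$. By the PBW theorem, $\gr\mathbf B$ is a quotient of $\CC[\fc]\otimes B(S(\fh\oplus\fh^*)^W)$. By Weyl's theorem on multisymmetric functions, $S(\fh\oplus\fh^*)^W$ is generated by the sums $\sum_ix_i^ky_i^{k'}$ with $k\equiv k'\pmod\ell$. Hence $B(S(\fh\oplus\fh^*)^W)$ is generated by the sums $\sum_i(x_iy_i)^k$. These are symbols of elements of $\Gamma$, which proves the first claim.

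Put $N=|\cP_\ell(n)|$. By \eqref{hatano} there is a surjection of modules $\CC[\fc]^N\to\mathbf B$. The action on the lowest lines of the modules $e\Delta(\lambda)$ gives an algebra map $\mathbf B\to\CC[\fc]^N$. It is generically surjective, since the $\chi_\cc(\lambda)$ are generically distinct. The composite of the two maps is therefore injective. So $\mathbf B$ is free and embeds in $\CC[\fc]^N$, and the lemma follows.
\end{proof}

\begin{prop}\label{weights}
The lowest degree part of a simple object of $\cO_\cc^{sph}$ is a line. Taking its weight gives a bijection from the simple objects to the set $\{\chi_\cc(\mu):\mu\in\cP_\ell(n)\}$. The simple object of lowest weight $\chi_\cc(\mu)$ occurs exactly once in $e\Delta(\mu)$. The nonzero characters $\ch eL(\lambda)$ are linearly independent.
\end{prop}
\begin{proof}
Grade a simple object by the eigenvalues of the Euler element. Its lowest degree part is a simple $B(eH_\cc e)$-module, and the object is the unique simple graded quotient of the module induced from this part. By Lemma \ref{Balg}, this part is a line, it is determined by its weight, and the weight is some $\chi_\cc(\mu)$. Conversely, exactly one composition factor of $e\Delta(\mu)$ contains the lowest line of $e\Delta(\mu)$.

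The nonzero modules $eL(\lambda)$ are simple and pairwise nonisomorphic, so they have distinct lowest weights. If $\chi$ is the lowest weight of $eL(\lambda)$, all its other weights $\chi'$ satisfy $|\chi'|-|\chi|\in\ZZ_{>0}$, by Proposition \ref{spectrum}(b). This gives linear independence.
\end{proof}

Note that Proposition \ref{weights} does not assert that the lowest weight of $eL(\lambda)$ is $\chi_\cc(\lambda)$.

\subsection{Leading sets}
We say that a subspace of $\cF$ has {\it leading set} $\cB$ if it has a basis of vectors
$$v_\lambda\in\ket\lambda+\sum_{\mu<\lambda}\CC\ket\mu,\qquad\lambda\in\cB.$$
For any total order refining $<$, the set $\cB$ then consists of the largest terms of the nonzero vectors in the subspace. In particular, a leading set is unique. Put
$$\Psi=\sum_\lambda\ch e\Delta(\lambda)\,\ket\lambda=\sum_\lambda\prod_js_{\lambda^{(j)}}(a_j)\,\ket\lambda.$$
The coefficient of a monomial in the $z_u$ in $\Psi$ is a vector in $\cF$. Let $S$ be the span of these coefficients.

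\begin{prop}\label{leading}
The space $S$ is spanned by the $P_\lambda$ with $eL(\lambda)\ne0$. Its leading set is $\{\lambda:eL(\lambda)\neq0\}$.
\end{prop}
\begin{proof}
We have $\Psi=\sum_\lambda\ch eL(\lambda)\,P_\lambda$. Apply Proposition \ref{weights} and Lemma \ref{order}.
\end{proof}

Different classes $J$ involve disjoint sets of variables $z_u$. So, under $\cF=\bigotimes_J\cF_J$, the space $S$ is the tensor product of the corresponding spaces for the classes, and its leading set is the product of their leading sets. Neither test changes when a class is renumbered in increasing order and $\ell$ is replaced by $|J|$. The last sentence of Theorem \ref{main} holds because the nonzero $eL(\lambda)$ are simple and pairwise nonisomorphic.

It thus remains to compute the leading set of $S$ when there is only one class. {\it In Sections \ref{peel} and \ref{sort} we assume that all $a_j$ lie in $\ZZ+\kappa\ZZ$.}

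\section{Spherical simple modules: peeling}\label{peel}
In this section $\kappa\in\QQ\cap[0,1]$ has denominator $q$. For $\kappa>0$ we build up $S$ by introducing the variables $z_u$ one at a time.

\subsection{Truncated characters}
Let $\kappa>0$. For $u\in\frac1q\ZZ$, put $u^-=u-\frac1q$. Let $S_u$ be the span of the coefficients in $\Psi$ of the monomials that involve only variables $z_v$ with $v\le u$. Clearly $S_u\subseteq\cF_{J(u)}$, and $S_u=\CC\ket\emptyset$ for $u<\min a_j$.

\begin{lemma}\label{trunc}
The space $S_u$ has a leading set $\cB_u\subseteq\cP_{J(u)}$. For every nonempty $J\supseteq J(u)$, it is spanned by the $P_\lambda^J$ with $\lambda\in\cB_u$. If $u\geq|\lambda|+\max a_j$, then $\lambda\in\cB_u$ if and only if $eL(\lambda)\neq0$.
\end{lemma}
\begin{proof}
Discarding the components outside $J$ does not change $S_u$, so we may work with $G(|J|,1,n)$. Set $z_v=0$ for all $v>u$ in $\Psi=\sum\ch eL(\lambda)\,P^J_\lambda$. By Proposition \ref{weights}, a nonzero $eL(\lambda)$ has lowest weight $\chi_\cc(\mu)$ for some $\mu$ and is a subquotient of $e\Delta(\mu)$. So all its weights arise from the lowest one by increasing entries. Hence its character survives the substitution if and only if its lowest term does. The surviving characters therefore remain linearly independent, and $S_u$ is spanned by the corresponding $P^J_\lambda$. Their labels form the leading set of $S_u$, which does not depend on $J$. For the last claim, take $J=\{0,\dots,\ell-1\}$ and note that the entries of $\chi_\cc(\mu)$ are at most $|\mu|+\max a_j$.
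\end{proof}

Given a tuple of tableaux $T$ on $\lambda$, consider the filling $v(b)=u(b)+T(b)$. The fillings that arise are exactly those with the following properties: $v(b)\in u(b)+\ZZ$ and $v(b)\geq a_{j(b)}$, and $v$ grows by at least $\kappa$ at each step along a row and by at least $1-\kappa$ at each step down a column. In view of the congruences, the last condition says that $v$ increases strictly along rows, and increases down columns strictly if $\kappa<1$ and weakly if $\kappa=1$. Separating the boxes with entry $u$, we get
\begin{equation}\label{recursion}
S_u=\sum_{k\geq0}F_{u+\ZZ}^k\,S_{u^-}\quad(0<\kappa<1),\qquad S_u=\sum_{k\geq0}V_k\,S_{u^-}\quad(\kappa=1).
\end{equation}
Here the operators act on $\cF_{J(u)}$, and $V_k$ adds vertical strips of total size $k$ in all possible ways.

\subsection{Proof of the peeling rule}
For $\kappa>0$, Lemma \ref{trunc} reduces Theorem \ref{main} to the equality
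\begin{equation}\label{step}
\cB_u=\{\lambda\in\cP_{J(u)}:\ \pi_u\lambda\in\cB_{u^-}\}\qquad(u\geq\min a_j).
\end{equation}

\textbf{Case 1:} $0<\kappa<1$.

First, every $S_u$ is stable under all the operators $E_\rho$. This follows by induction from \eqref{recursion}. Indeed, removing boxes commutes with the inclusions $\cF_J\subseteq\cF_{J'}$. Also, each coefficient of $\Psi$ involves only multipartitions with a fixed number of $\rho$-boxes for every $\rho$, and the commutators $[E_\rho,F_{\rho'}]$ act on such vectors by scalars.

Now work in the category $\cO$ attached to $J=J(u)$. Write $E,F$ for the functors with $\rho=u+\ZZ$. Let $\lambda\in\cP_J$ and $\mu=\pi_u\lambda=\tilde e_\rho^{\,\varepsilon}\lambda$. By Lemma \ref{trunc}, $\lambda\in\cB_u$ if and only if $[L(\lambda)]$ is not orthogonal to $S_u$, and likewise for $u^-$. The operators $E$ and $F$ are adjoint, so \eqref{recursion} gives
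\begin{equation}\label{factor}
\lambda\in\cB_u\iff\text{some $E^kL(\lambda)$, $k\geq 0$, has a composition factor labeled by }\cB_{u^-}.
\end{equation}
If $\mu\in\cB_{u^-}$, then $\lambda\in\cB_u$ by \eqref{factor} and Proposition \ref{crystal}(a). Conversely, let $\lambda\in\cB_u$. Then $E^\varepsilon P^J_\lambda\in S_u$, and
$$\langle[L(\mu)],E^\varepsilon P^J_\lambda\rangle=[F^\varepsilon L(\mu):L(\lambda)]\neq0.$$
So $\mu\in\cB_u$. Since $EL(\mu)=0$, \eqref{factor} gives $\mu\in\cB_{u^-}$. This proves \eqref{step}.

\textbf{Case 2:} $\kappa=1$.

Let $J=J(u)$ and $a=\max_Ja_j$. Identify $\lambda\in\cP_J$ with its sequence $\gamma_1>\gamma_2>\cdots$, and order these sequences lexicographically. This order refines $<$. Indeed, up to a constant independent of $\lambda$, the number of boxes of $\lambda$ at the position $(v,j)$ is the number of terms from the component $j$ that are at least $v-j/\ell$. If $\mu<\lambda$, then $\lambda$ has more boxes at the largest position where the numbers of boxes differ, so $\lambda$ is lexicographically larger.

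Call $\mu\in\cP_J$ {\it restricted} if $\gamma_k-\gamma_{k+1}\le1$ for all $k$. Every $\lambda\in\cP_J$ is uniquely a termwise sum $\mu+\nu$, with $\mu$ restricted and $\nu$ a partition. The operation $\pi_u$ deletes a shortest column of $\nu$, if there is one.

Every $\mu\in\cB_{a-1}$ is restricted. Indeed, $\mu$ has a filling with entries at most $a-1$, so all the integers $a_j+\mu^{(j)}_k-k$, $j\in J$, are at most $a-1$. A component with $a_j=a$ is empty, so for that component they take every value up to $a-1$.

The operators $V_k$ on $\cF_J$ commute, since they multiply by elementary symmetric functions in a union of $|J|$ alphabets. By \eqref{recursion}, $S_u$ is therefore spanned by the vectors
$$V_{k_1}\cdots V_{k_{u-a+1}}P^J_\mu,\qquad \mu\in\cB_{a-1},\quad k_1\geq\dots\geq k_{u-a+1}\geq0.$$
The largest term of $V_k\ket\lambda$ is $\lambda+(1^k)$, which is strictly increasing in $\lambda$. So the largest term of the displayed vector is $\mu+\nu$, where $\nu$ has columns $k_1,k_2,\dots$. These terms are pairwise distinct, and hence
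$$\cB_u=\{\mu+\nu:\ \mu\in\cB_{a-1},\ \nu_1\le u-a+1\}.$$
The same formula holds with $u-1$ in place of $u$ and the same $a$. Comparing the two gives \eqref{step}.

\textbf{Case 3:} $\kappa=0$.

Here $H_\cc=H_1^{\otimes n}\#\fS_n$, where $H_1$ is the algebra for $n=1$. Let $L_j$ be the simple $H_1$-module labeled by a box in the component $j$. By Clifford theory, $eL(\lambda)=\bigotimes_j\mathbb S_{\lambda^{(j)}}(eL_j)$, where $\mathbb S_\nu$ is the Schur functor. This is nonzero if and only if each $\lambda^{(j)}$ has at most $\dim eL_j$ rows.

In the Verma module covering $L_j$, with generator $v$, we have $y\,x^mv=(m-d_j+d_{j-m})x^{m-1}v$. Order the components by $a_j-j/\ell$. If $j$ is last, the coefficient is nonzero for all $m>0$, so $\dim eL_j=\infty$. If $j$ is followed by $j'$, the coefficient first vanishes at $m=\ell(a_{j'}-a_j)+j-j'$. The invariant vectors $x^mv$ are those with $m\equiv j\pmod\ell$, so $\dim eL_j=a_{j'}-a_j$. This is the number of peeling steps that act on the component $j$, while $n+1$ steps act on the last component. The peeling rule is now proved in all cases. \qed

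\section{Spherical simple modules: sorting}\label{sort}
Now let $\kappa\notin\QQ\cap[0,1]$. We compare the spaces $S$ for different parameters, using operators that move elements between the sets $A_i$.

\subsection{Pl\"ucker relations}
The {\it Maya set} of a partition $\nu$ with {\it charge} $s\in\ZZ$ is $\{s+\nu_k-k:k\geq1\}$. Let $\Lambda$ be the semi-infinite wedge space. It has a basis $\ket{\nu,s}=v_{s+\nu_1-1}\wedge v_{s+\nu_2-2}\wedge\cdots$, and carries the operators $\psi_k$ of wedging with $v_k$ and $\psi_k^*$ of contraction. On $\Lambda\otimes\Lambda$ put
$$D=\sum_k\psi_k\otimes\psi_k^*,\qquad U=\sum_k\psi_k^*\otimes\psi_k.$$
For integers $\alpha,\beta$ put $\Psi_{\alpha,\beta}=\sum_\nu s_\nu(\kappa\alpha+(1-\kappa)\beta)\,\ket{\nu,\alpha-\beta}$. Let $\KK$ be the fraction field of $R$.

\begin{lemma}\label{plucker}
Let $\alpha\le\alpha'$ and $\beta\le\beta'$, and put $\Phi=\Psi_{\alpha,\beta}\otimes\Psi_{\alpha',\beta'}$. Then, for some $g\in\KK^\times$,
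$$U^{\beta'-\beta+1}\Phi=0,\qquad D^{\alpha'-\alpha+1}\Phi=0,\qquad D^{\alpha'-\alpha}\Phi=g\,\Psi_{\alpha',\beta}\otimes\Psi_{\alpha,\beta'}.$$
\end{lemma}
\begin{proof}
The operators $D$ and $U$ preserve the multiset union of the two Maya sets. So it suffices to prove the identities, for all large $N$, after projecting to the Maya sets that contain every $k<-N$ and no $k\geq N$. The scalar $g$ will not depend on $N$, as it is the coefficient of a pair of empty partitions. We thus work in the exterior algebra of $V=\bigoplus_{-N\le k<N}\KK v_k$, with $v_k=0$ for $k\geq N$. For $k\geq-N$ and $t\in\ZZ$ put
$$w_{k,t}=\sum_{m\geq0}\ \sum_{t\le t_1\le\dots\le t_m}z_{\kappa(k+1)+t_1}\cdots z_{\kappa(k+m)+t_m}\,v_{k+m}.$$
The coefficients count lattice paths that start at $(k,t)$ and move up or right, where a right step ending at $(k',t')$ has weight $z_{\kappa k'+t'}$. By the Lindstr\"om--Gessel--Viennot lemma, the projection of $\Psi_{\alpha,\beta}$ is
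$$w_{\alpha-\beta-1,\beta}\wedge w_{\alpha-\beta-2,\beta}\wedge\dots\wedge w_{-N,\beta}.$$
This is a Pl\"ucker vector of the span $V_{\alpha,\beta}$ of its factors, which has dimension $N+\alpha-\beta$. The recursion
$$w_{k,t}=w_{k,t+1}+z_{\kappa(k+1)+t}\,w_{k+1,t}$$
shows that $V_{\alpha,\beta}$ contains $V_{\alpha-1,\beta}$ and $V_{\alpha,\beta+1}$, and that $V_{\alpha,\beta}+V_{\alpha+1,\beta+1}=V_{\alpha+1,\beta}$. By induction on $x-y$, the sum $V_{\alpha,\beta}+V_{\alpha',\beta'}$ contains $V_{x,y}$ whenever $\alpha\le x\le\alpha'$ and $\beta\le y\le\beta'$. Counting dimensions, we conclude that
$$V_{\alpha,\beta}+V_{\alpha',\beta'}=V_{\alpha',\beta},\qquad V_{\alpha,\beta}\cap V_{\alpha',\beta'}=V_{\alpha,\beta'}.$$
The intersection has codimension $\beta'-\beta$ in $V_{\alpha,\beta}$ and codimension $\alpha'-\alpha$ in $V_{\alpha',\beta'}$. The operators $D$ and $U$ do not depend on the basis of $V$. In a basis adapted to the two subspaces, the three identities are immediate.
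\end{proof}

\subsection{The level-rank dual crystal}\label{dual}
Suppose that $\kappa$ is rational with denominator $q$. Put $\sigma=1$ if $\kappa<0$ and $\sigma=-1$ if $\kappa>1$. The list of triples satisfies
$$\alpha_{i+\ell}=\alpha_i+q|1-\kappa|,\qquad\beta_{i+\ell}=\beta_i+q|\kappa|,\qquad j_{i+\ell}=j_i.$$
We keep the $\beta_i$ and $j_i$ fixed, and let $\alpha=(\alpha_i)$ range over all integer sequences with this periodicity. Each $\alpha$ defines a parameter by $a_{j_i}=\kappa\alpha_i+(1-\kappa)\beta_i$, and the list of triples of this parameter is $(\alpha_i,\beta_i,j_i)$.

An {\it abacus} is a sequence $A=(A_i)_{i\in\ZZ}$ of Maya sets with $A_{i+\ell}=A_i+\sigma q$. We view it as the set of {\it beads} $\{(k,i):k\in A_i\}$ on the cylinder $X=\ZZ^2/\ZZ(\sigma q,\ell)$. The abaci are exactly the subsets of $X$ that differ from $\{k/q<\sigma i/\ell\}$ by a finite set. Let $\cM$ be the fermionic Fock space with this vacuum. It is the irreducible module over the Clifford algebra generated by $\psi_{k,i}$ and $\psi^*_{k,i}$, $(k,i)\in X$, and it has a basis indexed by abaci, defined up to signs. Put
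$$D_i=\sum_k\psi_{k,i}\psi^*_{k,i+1},\qquad U_i=\sum_k\psi_{k,i+1}\psi^*_{k,i}.$$

Cutting $X$ into its $\ell$ rows ($i$ constant) identifies $\cM$ with the super tensor power $\Lambda^{\otimes\ell}$. The span $\cM_\alpha$ of the abaci with charges $\alpha_i-\beta_i$ is thereby identified with the Fock space $\cF$ for the parameter $\alpha$. In the resulting basis $\ket A$, moving a bead one step along a row has coefficient $1$. This property fixes the basis of $\cM_\alpha$ up to a common scalar, so we may use any $\ell$ consecutive rows. A box that moves a bead from $(k-1,i)$ to $(k,i)$ has position $(\kappa k+\beta_i,j_i)$. For fixed $k$, these positions increase with $i$.

Let $\varepsilon_i(A)$ and $\varphi_i(A)$ be the numbers of unmatched ``('' and ``)'' in the $i$-word of $A$.

\begin{prop}\label{basis}
Let $\ell\geq2$. The spaces $\cM_\alpha$ have bases $G(A)\in\ket A+\sum_{B<A}\CC\ket B$ with the following properties, for all $i$.
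\begin{itemize}
\item[(a)] If $\varepsilon=\varepsilon_i(A)$, then $U_i^{\varepsilon+1}G(A)=0$, and $U_i^\varepsilon G(A)$ is a nonzero multiple of $G(A^+)$. Here $A^+$ is obtained by moving all unmatched ``('' from row $i$ to row $i+1$.
\item[(b)] If $\varphi=\varphi_i(A)$, then $D_i^{\varphi+1}G(A)=0$, and $D_i^\varphi G(A)$ is a nonzero multiple of $G(A^-)$. Here $A^-$ is obtained by moving all unmatched ``)'' from row $i+1$ to row $i$.
\end{itemize}
\end{prop}
\begin{proof}
Cut $X$ into its $q$ columns instead. An abacus becomes a tuple of Maya sets
$$C_p=\{-\sigma i:\ -\sigma p\in A_i\},\qquad0\le p<q.$$
This identifies $\cM$ with $\Lambda^{\otimes q}$. It gives a basis $\ket A'=\pm\ket A$ in which moving a bead one step along a column has coefficient $1$. Fix the charges $s_p'$ of the $C_p$. We identify the span of the corresponding abaci with the Fock space for the groups $G(q,1,n')$, $n'\geq0$, at the parameter
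$$\kappa'=\sigma/\ell\notin\ZZ,\qquad a_p'=\kappa's_p'.$$
Call the boxes of these $q$-partitions {\it dual boxes}. Let $G(A)$ be the class of the simple module labeled by $A$, with the sign for which $\ket A$ has coefficient $1$.

Adding a dual box $b$ moves a bead from $(k,i+\sigma)$ to $(k,i)$. For this box,
$$u(b)\equiv-i/\ell\pmod\ZZ,\qquad u(b)-j(b)/q=\sigma k/q-i/\ell.$$
So the dual boxes between two given adjacent rows are the $\rho$-boxes for one $\rho$, and their positions increase with $\sigma k$.

If $\sigma=1$, then $(U_i,D_i)=(E_\rho,F_\rho)$ for the appropriate $\rho$, and the bracket word of Proposition \ref{crystal} is the $i$-word. If $\sigma=-1$, then $(U_i,D_i)=(F_\rho,E_\rho)$, and the bracket word is the mirror image of the $i$-word, with the same matching. In both cases (a) and (b) follow from Proposition \ref{crystal}(a).

It remains to prove triangularity. Suppose that $B\neq A$ occurs in $G(A)$. By Lemma \ref{order}, $B$ is greater than $A$ in the order on $q$-partitions. Let $\delta_{k,i}$ be the indicator function of $(k,i)\in X$. Consecutive positions of dual $\rho$-boxes lie in adjacent columns. For either value of $\sigma$, it follows that the difference of indicator functions $1_A-1_B$ is a nonempty sum of functions
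$$(\delta_{k,i+1}-\delta_{k-1,i+1})-(\delta_{k,i}-\delta_{k-1,i}).$$
In particular, $A$ and $B$ have the same row charges. The functions $\delta_{k,i}-\delta_{k-1,i}$ are linearly independent, and each records the addition of an ordinary box of position $(\kappa k+\beta_i,j_i)$. So each displayed function corresponds to a difference $[p']-[p]$ with $p<p'$, and $B<A$.
\end{proof}

\subsection{Proof of the sorting rule}
In the first two steps $\kappa$ is rational. Write $\Psi(\alpha)$ and $S(\alpha)\subseteq\cM_\alpha$ for the objects $\Psi$ and $S$ at the parameter $\alpha$. Thus $\Psi(\alpha)$ is the tensor product of the $\Psi_{\alpha_i,\beta_i}$ over $\ell$ consecutive rows. For $\ell\geq2$, the operators $D_i$ and $U_i$ act on the factors $i$ and $i+1$ as $D$ and $U$, up to signs that depend only on the charges.

Let $\cB(\alpha)$ be the leading set of $S(\alpha)$. We show that sorting accepts exactly the elements of $\cB(\alpha)$, and, for $\ell\geq2$, that $S(\alpha)$ is spanned by the $G(A)$ with $A\in\cB(\alpha)$. We use induction on the number of pairs $i<i'$ with $1\le i\le\ell$ and $\alpha_i>\alpha_{i'}$. This number is finite, and each step (S1) lowers it.

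\textbf{Step 1:} $\alpha$ is weakly increasing.

Put $h_i(k)=\beta_i+|A_i\cap[k,\infty)|$. We have
\begin{equation}\label{eps}
\varepsilon_i(A)=\max_k\big(|A_i\cap[k,\infty)|-|A_{i+1}\cap[k,\infty)|\big).
\end{equation}
So (S2) accepts $A$ if and only if $h_i(k)\le h_{i+1}(k)$ for all $i$ and $k$.

We claim that an accepted multipartition $\lambda$ is determined by $\chi_\cc(\lambda)$. For the empty multipartition, the function $h_i$ is $h_i^\emptyset(k)=\max(\beta_i,\alpha_i-k)$. The boxes of $\lambda$ at the position $(\kappa k+\beta_i,j_i)$ contribute to $\chi_\cc(\lambda)$ the entries $\kappa k+t$ with $h_i^\emptyset(k)\le t<h_i(k)$. By periodicity, the multiplicity of $\kappa k+t$ in $\chi_\cc(\lambda)$ is the cardinality of
$$\{i\in\ZZ:h_i^\emptyset(k)\le t\}\setminus\{i\in\ZZ:h_i(k)\le t\}.$$
If $\lambda$ is accepted, these two sets are nested half-lines. So the multiplicities determine the second set for all $k$ and $t$, which proves the claim.

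By Propositions \ref{weights} and \ref{leading}, the dimension of $S(\alpha)$ in each degree $n$ is therefore at least the number of accepted multipartitions of $n$. If $\ell=1$, then $\alpha$ is always increasing, and $h_{i+1}(k)=h_i(k-\sigma q)+q|\kappa|\geq h_i(k)$. So every partition is accepted, $S(\alpha)=\cF$, and we are done.

Let $\ell\geq2$. By Lemma \ref{plucker}, $S(\alpha)$ is killed by $U_i^{\beta_{i+1}-\beta_i+1}$ for all $i$. The map $A\mapsto A^+$ is injective on abaci with a given value of $\varepsilon_i$. So Proposition \ref{basis}(a) shows that the kernel of $U_i^{m+1}$ is spanned by the $G(A)$ with $\varepsilon_i(A)\le m$. Hence $S(\alpha)$ lies in the span of the $G(A)$ with $A$ accepted. The dimension bound forces equality.

\textbf{Step 2:} $m=\alpha_i-\alpha_{i+1}>0$ for some $i$.

Take any such $i$. Let $\alpha'$ be obtained by interchanging $\alpha_i$ and $\alpha_{i+1}$ periodically. Lemma \ref{plucker} gives
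$$D_i^{m+1}\Psi(\alpha')=0,\qquad D_i^m\Psi(\alpha')=g\,\Psi(\alpha)\quad\text{with }g\neq0.$$
The operator $D_i^m:\cM_{\alpha'}\to\cM_\alpha$ changes the number of boxes by a constant. Since $R$ is a domain, a linear functional on a graded piece of $\cM_\alpha$ kills $\Psi(\alpha)$ if and only if it kills $g\Psi(\alpha)$. Therefore
$$D_i^{m+1}S(\alpha')=0,\qquad D_i^mS(\alpha')=S(\alpha).$$

By induction, $S(\alpha')$ is spanned by the $G(B)$ with $B\in\cB(\alpha')$. By Proposition \ref{basis}(b), the first equality gives $\varphi_i(B)\le m$ for all these $B$. The second then shows that $S(\alpha)$ is spanned by the $G(B^-)$ with $B\in\cB(\alpha')$ and $\varphi_i(B)=m$. These abaci $B^-$ therefore form $\cB(\alpha)$.

An abacus $A$ in $\cM_\alpha$ with $\varphi_i(A)=0$ has $\varepsilon_i(A)=m+\beta_{i+1}-\beta_i\geq m$, so the move in (S1) can be made. That move is inverse to $B\mapsto B^-$ on the abaci in $\cM_{\alpha'}$ with $\varphi_i(B)=m$. Hence $A\in\cB(\alpha)$ if and only if (S1) at $i$ does not reject $A$ and sends it into $\cB(\alpha')$. This completes the induction.

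\textbf{Step 3:} $\kappa\notin\QQ$.

Fix $n$, and let $(\alpha_i,\beta_i,j_i)$, $1\le i\le\ell$, be the list of triples. For a large integer $q$, put
$$\tilde\kappa=-(q+1)/q,\qquad\tilde a_{j_i}=\tilde\kappa\alpha_i+(1-\tilde\kappa)\beta_i.$$
The entries of the weights of the modules $e\Delta(\lambda)$, $\lambda\in\cP_\ell(n)$, have the form $\kappa k+t$ with $k,t\in\ZZ$ and $k$ bounded. For large $q$, the map $\kappa k+t\mapsto\tilde\kappa k+t$ is injective on such numbers. So the two parameters have the same space $S$ and the same order $<$ in degree $n$, and hence the same leading set.

For large $q$, the list for $\kappa$ is one period of the list for $\tilde\kappa$, and every $\alpha_i$ in the next period exceeds every $\alpha_i$ in this one. So the steps (S1) are the same for both parameters. The only extra condition in (S2) concerns the $\ell$-word. It holds because $A_\ell\subseteq A_1+q=A_{\ell+1}$ for large $q$. The two tests therefore agree, and the proof of Theorem \ref{main} is complete. \qed

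\begin{example}\label{three}
Let $\ell=n=3$, $\kappa\notin\QQ$, $(a_0,a_1,a_2)=(0,\kappa,0)$ and $\lambda=((1),(1),(1))$. The triples are $(0,0,2)$, $(1,0,1)$, $(0,0,0)$. Omitting the integers below $-1$, we have
$$A_1=\{0\},\qquad A_2=\{-1,1\},\qquad A_3=\{0\}.$$
The $2$-word is ``$(\,)\,($'', so (S1) moves $1$ from $A_2$ to $A_3$. The $1$-word is then ``$)\,($'', and (S2) rejects. Thus $eL(\lambda)=0$.

There are three aspherical hyperplanes through $\cc$, namely $a_0=a_2$, $a_1=a_0+\kappa$ and $a_1=a_2+\kappa$. At a Weil generic point of one of them, only two components lie in a common class. Sorting accepts each of the three pairs of components, so $eL(\lambda)\neq0$ at all these points.
\end{example}

\section{The group $K_0(\cO_\cc^{sph})$}\label{K0}
We finish by comparing arbitrary parameters with generic points of hyperplanes. Let $\Pi\subset\fc$ be a hyperplane defined over $\QQ$; all aspherical hyperplanes are of this kind \cite{DG}. We call $\cc'\in\Pi$ {\it Weil generic} if every affine linear equation over $\QQ$ that holds at $\cc'$ holds on all of $\Pi$.

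By Proposition \ref{weights}, $K_\cc$ is the group of integral linear relations among the series $\prod_js_{\lambda^{(j)}}(a_j)$. A relation at a Weil generic point of $\Pi$ specializes to every point of $\Pi$. So $K_\Pi$ is well defined, and $K_\Pi\subseteq K_\cc$ for all $\cc\in\Pi$.

\subsection{Weil generic parameters}
In the setting of \cite{Zh}, Theorem \ref{main} takes the following form.

\begin{cor}\label{generic}
Let $\cc$ be Weil generic on the hyperplane $a_i-a_j=m\kappa+t$, where $i\neq j$ and $m,t\in\ZZ$. Put $p=\min(|t|,|t+m|)$ if $t(t+m)>0$, and $p=0$ otherwise. Then $eL(\lambda)=0$ if and only if
$$\dim\Supp L(\lambda)\le n-(p+1)(p+1+|m|).$$
\end{cor}
\begin{proof}
Here $\kappa\notin\QQ$, and $\{i,j\}$ is the only class with more than one element. Interchanging $i$ and $j$ changes neither $p$ nor $|m|$. So we may assume that $t=\beta_2-\beta_1\geq0$ and $t+m=\alpha_2-\alpha_1$. Let $\varepsilon$ and $\varphi$ count the unmatched ``('' and ``)'' in the $1$-word, and put $r=\min(\varepsilon,\varphi)$. Then $\varphi-\varepsilon=m$. If $t+m\geq0$, sorting accepts if and only if $\varepsilon\le t$. If $t+m<0$, it accepts if and only if $\varphi=0$. In both cases the condition is $r\le p$. It remains to show that $\dim\Supp L(\lambda)=n-\varepsilon\varphi=n-r(r+|m|)$.

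Let $f(k)$ be the function maximized in \eqref{eps}. A crystal operator $\tilde e_\rho$ changes at most one value $f(k)$. If it acts on $A_2$, it raises $f(k)$ by $1$. In that case $A_1$ has no removable $\rho$-box, so one of $f(k\pm1)$ already equals $f(k)+1$. If it acts on $A_1$, it lowers $f(k)$ by $1$. In that case $A_2$ has no addable $\rho$-box, so one of $f(k\pm1)$ equals $f(k)$. Hence $\tilde e_\rho$ preserves $\varepsilon$ and $\varphi$.

Suppose that no $\tilde e_\rho$ is defined on a multipartition. Then every removable box is matched with an addable box of greater position. So only the component $j_1$ can be nonempty, and if it is nonempty it is a rectangle whose corner has content $m$. Such a rectangle has $\varepsilon$ rows and $\varphi$ columns, while $\varepsilon\varphi=0$ for the empty multipartition. Now apply Proposition \ref{crystal}(b).
\end{proof}

For $m\geq0$ and $t\geq-m$ we get $p=\max\{0,t\}$, which is the value in the main theorem of \cite{Zh}. Outside this range that value can be incorrect. For example, with $n=2$, $m=-1$ and $t=1$ it would say that no simple module is killed, although this hyperplane is aspherical by \cite{DG}.

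\subsection{Arbitrary parameters}
Write $N_\chi$ for the simple object of $\cO^{sph}_\cc$ with lowest weight $\chi$.

\begin{lemma}\label{difference}
If $\chi_\cc(\lambda)=\chi_\cc(\mu)$, then $\ket\lambda-\ket\mu\in K_\cc+\sum_\nu\ZZ\ket\nu$, where $\nu$ runs over the multipartitions of $n$ with $|\chi_\cc(\nu)|-|\chi_\cc(\lambda)|\in\ZZ_{>0}$.
\end{lemma}
\begin{proof}
By Proposition \ref{weights}, $[e\Delta(\nu)]$ is the sum of $[N_{\chi_\cc(\nu)}]$ and classes $[N_\chi]$ with $|\chi|-|\chi_\cc(\nu)|\in\ZZ_{>0}$, and every $\chi$ that occurs has the form $\chi_\cc(\nu')$. By triangularity, each $[N_\chi]$ is an integral combination of classes $[e\Delta(\nu)]$ with $|\chi_\cc(\nu)|-|\chi|\in\ZZ_{\geq0}$. Apply this to the terms of $[e\Delta(\lambda)]-[e\Delta(\mu)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Put $K=\sum_{\Pi\ni\cc}K_\Pi\subseteq K_\cc$. We claim that Lemma \ref{difference} holds with $K$ in place of $K_\cc$.

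By Lemma \ref{Balg}, the ring $\mathbf B$ is Cohen--Macaulay. Hartshorne's connectedness theorem \cite{Har} says that any two irreducible components of the spectrum of a Cohen--Macaulay local ring are joined by a chain of components in which neighbors meet in codimension one. Apply it at the point $(\cc,\chi_\cc(\lambda))$ of $\Spec\mathbf B$. It reduces the claim to the case where the set $\{\cc':\chi_{\cc'}(\lambda)=\chi_{\cc'}(\mu)\}$ has codimension one at $\cc$.

This set is a finite union of affine subspaces defined over $\QQ$, so it then contains such a hyperplane $\Pi$ through $\cc$. Apply Lemma \ref{difference} at a Weil generic $\cc'\in\Pi$. It shows that $K_\Pi\neq0$, so $\Pi$ is aspherical. An equation $|\chi_{\cc'}(\nu)|-|\chi_{\cc'}(\lambda)|=k$ with $k\in\ZZ$ holds on all of $\Pi$, and in particular at $\cc$. This proves the claim.

Choose one multipartition in each fiber of $\chi_\cc$. By the claim and descending induction on the real part of $|\chi_\cc|$, the chosen multipartitions generate $\ZZ\cP_\ell(n)/K$. Their images in $K_0(\cO_\cc^{sph})$ are linearly independent, because they have distinct lowest weights. So $K=K_\cc$.
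\end{proof}

\begin{cor}
For every $\cc$, the finite dimensional simple $eH_\cc e$-modules are the $eL(\lambda)$ for which $\lambda$ is accepted in Theorem \ref{main} and $\dim L(\lambda)<\infty$.
\end{cor}
\begin{proof}
Finite dimensional modules lie in $\cO_\cc^{sph}$. If $eL(\lambda)\neq0$, then $L(\lambda)=H_\cc e\cdot eL(\lambda)$, and $H_\cc e$ is a finitely generated right $eH_\cc e$-module. So $L(\lambda)$ is finite dimensional if and only if $eL(\lambda)$ is.
\end{proof}

The multipartitions with $\dim L(\lambda)<\infty$ are determined in \cite{L3}, so this classifies the finite dimensional simple modules of the spherical subalgebra.

\end{document}
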